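\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\So}{\mathring{S}}
\newcommand{\ao}{\mathring{\alpha}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A sharp pinching inequality in space forms]{A sharp pinching inequality for complete hypersurfaces with constant mean curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete hypersurface $M^n$, $n\ge3$, of the unit sphere with constant mean curvature $H\ne0$. Write $\So$ for the squared norm of its traceless second fundamental form, and $\ao_1<\ao_2$ for the values of $\So$ on the first two Clifford tori of mean curvature $H$. We show that if $\So\ge\ao_1$, then either $M$ is the first torus, or
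\[ (\sup\So)^2\ge\ao_2\inf\So, \]
with equality exactly for the second torus. The scalar curvature is not assumed constant, and $H$ is not assumed small. A corresponding sharp inequality holds in every space form of curvature $c>-H^2$. It removes the hypothesis of constant scalar curvature from the gap theorem of Gu, Lei and Xu, and more than doubles their pinching constant. Examples in $\mathbb H^5$ show that the condition $\ao_1\le\So\le\ao_2$ alone does not give rigidity in all space forms.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Simons \cite{Si}, Lawson \cite{La} and Chern--do Carmo--Kobayashi \cite{CdK}, equators and Clifford tori are the only closed minimal hypersurfaces of $\mathbb S^{n+1}$ on which the squared norm $S$ of the second fundamental form is at most $n$. Since Peng and Terng \cite{PTa,PTb}, the range just above $n$ has been studied in two forms. In the first, $S$ is constant, as in Chern's conjecture. Here Li--Xu--Xu--Zhao \cite{LXXZ} recently proved that $S>n$ implies $S>8n/5$ for $n\ge4$. In the second, known as the second pinching problem, $S$ may vary. Ding--Xin \cite{DX} obtained a pinching interval in every dimension, and Lei--Xu--Xu \cite{LXX} enlarged it to $[n,n+n/18]$.

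This paper concerns the second form of the problem for nonzero mean curvature. Throughout, $M$ is a connected $n$-dimensional hypersurface with constant mean curvature $H$, immersed in the simply connected space form $\mathbb F^{n+1}(c)$, and
\[ n\ge3,\qquad H\ne0,\qquad H^2+c>0 . \]
We put $\So=S-nH^2$. For $1\le m\le n-1$, the isoparametric hypersurface
\[ \C_m=\mathbb F^{n-m}(c+b_m^2)\times\mathbb F^m(c+c^2b_m^{-2}),\qquad
b_m=\frac{n|H|+\sqrt{n^2H^2+4m(n-m)c}}{2(n-m)}, \]
has mean curvature $|H|$, and on it $S$ equals
\[ \alpha_m=nc+\frac{n^3H^2}{2m(n-m)}-\frac{n(n-2m)}{2m(n-m)}\sqrt{n^2H^4+4m(n-m)cH^2}. \]
These numbers increase with $m$, and we set $\ao_m=\alpha_m-nH^2$. We say that \emph{$M$ is $\C_m$} if the immersion is a covering of a congruent copy of $\C_m$.

The first gap was found by Cheng--Nakagawa \cite{CN}, Xu \cite{Xu} and Alencar--do Carmo \cite{AdC}. For complete hypersurfaces in space forms, see Al\'{\i}as--Garc\'{\i}a-Mart\'{\i}nez \cite{AG}.

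\begin{thmA}
If $c=1$, $M$ is closed and $S\le\alpha_1$, then $M$ is totally umbilical or is $\C_1$.
\end{thmA}

Gu, Lei and Xu \cite{GLX} went beyond $\alpha_1$ when the scalar curvature, or equivalently $S$, is constant.

\begin{thmA}\label{thmB}
Suppose that $n\ge4$, that $M$ is complete, and that $S$ is constant with
\[ 0\le S-\alpha_1\le B_n\min\Big\{\frac{nH^2}{n-1},\ao_1\Big\}, \]
where $B_n=1/5$ for $n\le20$ and $B_n=49/250$ for $n>20$. Then $M$ is $\C_1$.
\end{thmA}

They asked whether, for closed hypersurfaces of the sphere with constant $S$, the gap extends to $\alpha_2$. For $n=4$ and $c=0$, N\'u\~nez \cite{Nu} had excluded constant values in $(\alpha_1,\alpha_2)$, and Ge--Tao \cite{GT} later treated the endpoint $\alpha_2$ under a sign condition on the Gauss--Kronecker curvature. For nonconstant $S$, the closest results we know are those of Xu--Xu \cite{XX1,XX2}. They require $|H|$ to be small, and their pinching interval starts at $\alpha_{n-1}$.

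Our first result needs neither constant scalar curvature nor small mean curvature.

\begin{theorem}\label{thm1}
Let $M$ be a complete hypersurface of $\mathbb S^{n+1}$, $n\ge3$, with constant mean curvature $H\neq0$ and $S\ge\alpha_1$. Then either $M$ is $\C_1$, or
\[ (\sup\So)^2\ge\ao_2\inf\So , \]
with equality if and only if $M$ is $\C_2$. In particular, $\ao_1\le\So\le\sqrt{\ao_1\ao_2}$ implies that $M$ is $\C_1$.
\end{theorem}

This follows from a stronger inequality, valid in all space forms. For $t\ge0$ define
\[ \Theta(t)=nt\Big(|H|+\frac{c}{|H|+t}\Big). \]

\begin{theorem}\label{thm2}
Let $M$ be a complete hypersurface of $\mathbb F^{n+1}(c)$, $n\ge3$, with constant mean curvature $H\ne0$, where $H^2+c>0$. Suppose that $S\ge\alpha_1$. Then either $M$ is $\C_1$, or
\begin{equation}\label{main}
\sup\So\ge\Theta\Bigg(\sqrt{\frac{2\inf\So}{n(n-2)}}\,\Bigg),
\end{equation}
with equality if and only if $M$ is $\C_2$.
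\end{theorem}

\begin{corollary}\label{cor}
A complete hypersurface as in Theorem \ref{thm2} is $\C_1$ if
\[ \ao_1\le\So\le\Theta\Bigg(\sqrt{\frac{2\ao_1}{n(n-2)}}\,\Bigg). \]
In particular, Theorem \ref{thmB} holds for all $n\ge3$ without the assumption that $S$ is constant, and with $B_n$ replaced by $\sqrt{2(n-1)/(n-2)}-1>0.414$.
\end{corollary}

\begin{remark}\label{rem}
(i) When $S$ is constant and $\alpha_1\le S\le\alpha_2$, Theorem \ref{thm2} shows that $M$ is $\C_1$ or $\C_2$. So the affirmative answer to the question of \cite{GLX} is the special case of zero oscillation.

(ii) In the sphere, the pinching interval of Corollary \ref{cor} is asymptotically optimal as $H\to0$: its length divided by $\alpha_2-\alpha_1$ tends to $1$. This length is of order $|H|$, while the length in Theorem \ref{thmB} is of order $H^2$.
\end{remark}

One might hope that the pointwise condition $\alpha_1\le S\le\alpha_2$ is enough in every space form. It is not, even when the oscillation of $S$ is arbitrarily small.

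\begin{theorem}\label{thm3}
Let $n=4$, $c=-1$ and $1<H<17/(12\sqrt2)$. For every $\delta>0$ there is a complete embedded hypersurface of $\mathbb H^5$ with constant mean curvature $H$ on which $\alpha_2-\delta<S<\alpha_2$.
\end{theorem}

We have not been able to decide whether $\alpha_1\le S\le\alpha_2$ suffices for every $H$ when $c\ge0$. Although the inequalities in Theorems \ref{thm1} and \ref{thm2} are attained, we do not claim that the interval in Corollary \ref{cor} is the largest possible for a fixed $H$.

From \cite{GLX} we take the idea of working with the Laplacian of the smallest principal curvature and with the deviation of the other principal curvatures from their mean. When $S$ varies, Simons' identity no longer determines the norm of the derivative of the second fundamental form. Instead we map $M$ into a planar region and sweep that region by the solutions of a Riccati equation, which act as barriers. The use of barriers in the space of curvatures goes back to Hamilton \cite{Ha1}.

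\section{Hypersurfaces with constant mean curvature}

Choose the unit normal so that $H>0$, and let $A$ be the shape operator. Put
\[ \Phi=H\id-A,\qquad \Lambda=n(H^2+c)>0 . \]
Let $\phi_1\ge\dots\ge\phi_n$ be the eigenvalues of $\Phi$. Components are taken in an orthonormal eigenframe. The derivative $\Phi_{ijk}$ is totally symmetric and trace free. Simons' formula $\Delta A=-ncH\id+(nc-S)A+nHA^2$ becomes
\begin{align}
\Delta\Phi&=(\Lambda-\So)\Phi-nH\Phi^2+H\So\id,\label{LPhi}\\
\tfrac12\Delta\So&=|\nabla\Phi|^2+(\Lambda-\So)\So-nH\tr\Phi^3.\label{LS}
\end{align}
Where $\phi_1$ is simple it is smooth, $\nabla_k\phi_1=\Phi_{11k}$, and as in \cite[Section 2]{GLX},
\begin{equation}\label{Lphi}
\Delta\phi_1=(\Lambda-\So)\phi_1-nH\phi_1^2+H\So+2\sum_{j\ge2}\sum_k\frac{\Phi_{1jk}^2}{\phi_1-\phi_j}.
\end{equation}

Since $\Theta(t)=t(\Lambda+nHt)/(H+t)$, the function $\Theta$ is strictly increasing and $\Theta(t)/t^2$ is strictly decreasing. Put $\eps_m=b_m-H>0$. On $\C_m$ the eigenvalues of $\Phi$ are $\frac{n-m}m\eps_m$ and $-\eps_m$, with multiplicities $m$ and $n-m$, and
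\begin{equation}\label{em}
\ao_m=\frac{n(n-m)}m\eps_m^2=\Theta(\eps_m),\qquad \Lambda=\ao_m+\frac{n(n-2m)}mH\eps_m .
\end{equation}
Conversely, a complete hypersurface with the principal curvatures of $\C_m$ is $\C_m$ \cite[Chapter 3]{CR}.

Suppose that $M$ is complete and $S$ is bounded. Then $M$ is locally a graph over tangent balls of a fixed radius. So its injectivity radius is bounded below, and Schauder estimates bound all derivatives of $A$. By the Cheeger--Gromov compactness theorem (see \cite{Ha2}), for any points $o_j\in M$ a subsequence of $(M,g,A,o_j)$ converges smoothly on compact sets to a complete connected $(M_\infty,g,A,o)$. We call this a \emph{limit} of $M$. A constant sequence gives $M$ itself. Every limit satisfies the Gauss and Codazzi equations and \eqref{LPhi}--\eqref{Lphi}, and its principal curvatures are limits of those of $M$.

\begin{lemma}\label{top}
Let $M$ be complete with $\So\le\Theta(\eps)$, where $\eps>0$. Then $\phi_n\ge-\eps$. If $\phi_n=-\eps$ at a point of a limit $M_\infty$, then for some $m$ we have $\eps=\eps_m$, and $M_\infty$ has the principal curvatures of $\C_m$ everywhere.
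\end{lemma}

\begin{proof}
Let $\mu=-\phi_n\geq 0$. Extend a unit eigenvector $v$ for $\phi_n$ by radial parallel transport. Then $-\Phi(v,v)$ supports $\mu$ from below, and \eqref{LPhi} gives
\[ \Delta\mu\ge(H+\mu)(\Theta(\mu)-\So) \]
in the barrier sense. On a limit where $\sup_M\mu$ is attained, this yields $\Theta(\sup_M\mu)\le\Theta(\eps)$. Hence $\mu\le\eps$. It follows that $\Delta(\eps-\mu)\le C(\eps-\mu)$ on every limit, for some constant $C$. If $\mu=\eps$ at a point of $M_\infty$, the strong maximum principle \cite{Ca} gives $\mu\equiv\eps$ on $M_\infty$.

In that case $B=\Phi+\eps\id\ge0$ has a kernel at every point. For a unit vector $v\in\ker B$ we have $(\Delta B)(v,v)=-(H+\eps)(\Theta(\eps)-\So)\le0$. For any extension $V$ of $v$, the function $B(V,V)$ has a minimum at the given point, so
\[ 0\le4\sum_k(\nabla_kB)(v,\nabla_kV)+2\sum_kB(\nabla_kV,\nabla_kV). \]
The vectors $\nabla_kV$ are arbitrary, so $(\nabla_kB)v=0$. Thus $\ker B$ is parallel on the dense open set where its dimension is locally constant. On that set, planes spanned by a vector of $\ker B$ and a vector orthogonal to $\ker B$ are flat. By the Gauss equation, every principal curvature equals $b=H+\eps$ or $-c/b$. By continuity this holds everywhere. The two values are distinct, so $-c/b$ has a constant multiplicity $m$. Since $(n-m)b-mc/b=nH$ and $b>H$, we get $1\le m\le n-1$ and $b=b_m$.
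\end{proof}

The next lemma will exclude hypersurfaces that are only asymptotic to $\C_1$ or $\C_2$.

\begin{lemma}\label{liou}
Let $(M_\infty,o)$ be the limit of $(M,o_j)$, with $\operatorname{Ric}\ge-\kappa$ on $M_\infty$ for some $\kappa\ge0$. Let $\theta>0$. Suppose that for every $R$ and all large $j$ there is a positive $C^2$ function $u$ on $B_R(o_j)$ with $\Delta u\le-\theta u$. Then $\theta\le(n-1)\kappa/4$.
\end{lemma}

\begin{proof}
Multiplying by $f^2/u$ and integrating by parts gives $\int|\nabla f|^2\ge\theta\int f^2$ for $f\in C_c^\infty(B_R(o_j))$. This passes to the limit, so the bottom of the spectrum of $M_\infty$ is at least $\theta$. By Cheng's comparison theorem \cite{Ch}, it is at most $(n-1)\kappa/4$.
\end{proof}

\section{Some algebraic inequalities}

Let $\nu=(n-2)/n$, so that $\frac13\le\nu<1$. Write $\phi=\phi_1$, and set
\[ \psi_j=\phi_j+\frac{\phi}{n-1}\quad(j\ge2),\qquad \sigma=\Big(\sum_{j\ge2}\psi_j^2\Big)^{1/2},\qquad s=\sqrt{\frac{n-1}{n-2}}\,\sigma, \]
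\[ d=\frac n{n-1}\phi,\qquad z=d+\frac n{n-1}s,\qquad x=d-\frac{n-2}{n-1}s . \]
Then $\sum\psi_j=0$ and
\begin{equation}\label{id}
2\phi=\nu z+x,\qquad 2s=z-x,\qquad \So=d\phi+\sigma^2=\tfrac12(x^2+\nu z^2).
\end{equation}
Thus $(\phi,\phi-x,-z/n,\dots,-z/n)$ has the same sum, length and first entry as $(\phi_1,\dots,\phi_n)$. On $\C_1$ we have $z=x=z_*$, where $z_*=n\eps_1$. By \eqref{em},
\begin{equation}\label{zs}
\ao_1=\tfrac12(1+\nu)z_*^2,\qquad\Lambda=\ao_1+(n-2)Hz_* .
\end{equation}

Fix $\eps>0$, put $Z=n\eps$, and consider the region
\[ \mathcal D=\{(z,x):\ 0<x\le z<Z,\ \ x^2+\nu z^2\ge\nu Z^2\}. \]

\begin{lemma}\label{alg}
We have $\phi_1-\phi_j\ge x$ for $j\ge2$. If $\phi_n>-\eps$ and $\So\ge\frac{n(n-2)}2\eps^2$, then $(z,x)\in\mathcal D$.
\end{lemma}

\begin{proof}
As $\sum\psi_j=0$, we have $\psi_j\le\sqrt{\frac{n-2}{n-1}}\,\sigma=\frac{n-2}{n-1}s$. So $\phi_1-\phi_j=d-\psi_j\ge x$. The numbers $\psi_j-\psi_n$ are nonnegative, so
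\[ \sigma^2+(n-1)\psi_n^2=\sum_{j\ge2}(\psi_j-\psi_n)^2\le(n-1)^2\psi_n^2 . \]
Hence $-\psi_n\ge s/(n-1)$, and $z\le d-n\psi_n=-n\phi_n<Z$. The lower bound for $\So$ says that $x^2+\nu z^2\ge\nu Z^2$. Finally,
\[ 0\le\sum_i(\phi-\phi_i)(\phi_i+\eps)=Z\phi-\So \]
gives $2\phi\ge\nu Z$, and so $x\ge\nu(Z-z)>0$.
\end{proof}

Put $T=\sum_{j\ge2}\sum_k\Phi_{1jk}^2$, so that
\begin{equation}\label{split}
|\nabla\Phi|^2=\Phi_{111}^2+3T+\sum_{i,j,k\ge2}\Phi_{ijk}^2 .
\end{equation}
Also put
\[ E_0=\So-\Lambda+(n-2)Hd,\qquad E=\So-\Lambda+(n-2)Hz,\qquad W=\frac{nH}{2z}(z^2-x^2). \]

\begin{lemma}\label{lap}
Where $x>0$, the function $\phi$ is smooth and
\begin{align}
\Delta\phi&\le\frac2xT-E_0\phi+H\sigma^2=\frac2xT-E\phi+\frac{\nu z}2W,\label{a}\\
\tfrac12\Delta\So&=|\nabla\Phi|^2-E_0\So+(n+1)Hd\sigma^2-nH\sum_{j\ge2}\psi_j^3\label{b}\\
&\ge|\nabla\Phi|^2-E\So+\frac{\nu z^2}2W.\label{c}
\end{align}
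\end{lemma}

\begin{proof}
The inequality in \eqref{a} follows from \eqref{Lphi}, \eqref{id} and Lemma \ref{alg}. Formula \eqref{b} follows from \eqref{LS} and
\[ n\tr\Phi^3=(n-2)d^2\phi-3d\sigma^2+n\sum_{j\ge2}\psi_j^3 . \]
Okumura's inequality \cite{Ok} for the $n-1$ numbers $\psi_j$ reads
\[ \sum_{j\ge2}\psi_j^3\le\frac{n-3}{\sqrt{(n-1)(n-2)}}\sigma^3=\frac{n-3}{n-1}s\sigma^2. \]
We have $E-E_0=\frac{n(n-2)}{n-1}Hs$ and $\frac{\nu z}2W=(n-2)Hs\big(d+\frac s{n-1}\big)$. Substitution gives
\begin{gather*}
(E-E_0)\phi+H\sigma^2=\frac{\nu z}2W,\\
(E-E_0)\So+H\sigma^2\Big((n+1)d-\frac{n(n-3)}{n-1}s\Big)=\frac{\nu z^2}2W .
\end{gather*}
These identities prove the remaining assertions.
\end{proof}

Our barriers are the graphs $x=X(z)$ of the solutions of
\begin{equation}\label{ode}
X'=-\nu+\frac{X(z-X)}{z(Z-z)} .
\end{equation}
At a point of $\mathcal D$ put
\[ r=\frac xz,\quad \eta=\frac{Z-z}z,\quad q=\frac{r(1-r)}\eta,\quad p=q-\nu,\quad \tau=1+\frac{\nu\eta}{r^2},\quad \ell=\tau x . \]
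Thus $p$ is the slope prescribed by \eqref{ode}. The inequality $x^2+\nu z^2\ge\nu Z^2$ means $r^2\ge\nu\eta(2+\eta)$. Hence
\begin{equation}\label{reg}
0<r\le1,\qquad r^2>2\nu\eta,\qquad 1<\tau<\tfrac32 .
\end{equation}

The following two lemmas control, respectively, the gradient terms and the terms of order zero.

\begin{lemma}\label{conv}
At a point of $\mathcal D$, the solution of \eqref{ode} through that point satisfies
\[ xX''\ge q^2\qquad\text{and}\qquad xX''\ge2(p^2+\nu)-q^2 . \]
\end{lemma}

\begin{proof}
Differentiating \eqref{ode} gives
\begin{equation}\label{X2}
xX''=q^2+\frac r\eta\big[(1-r)q+r^2+\nu(2r-1)\big].
\end{equation}
By \eqref{reg}, $q\ge\nu(1-r)$. So the bracket is at least $(1+\nu)r^2$, which proves the first inequality. Since $4\nu\ge1+\nu$, we also get
\[ xX''-q^2+4\nu q\ge(1+\nu)\frac r\eta(r^2+1-r)\ge(1+\nu)\frac{r^2}\eta\ge2\nu(1+\nu). \]
This is the second inequality, because $2(p^2+\nu)-q^2=q^2-4\nu q+2\nu(1+\nu)$.
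\end{proof}

\begin{lemma}\label{reac}
If $(z,x)\in\mathcal D$, $x<z$ and $\ao_1\le\So\le\Theta(\eps)$, then
\[ \mathcal R:=E(\ell\phi-\So)+(z-\ell)\frac{\nu z}2W>0 . \]
\end{lemma}

\begin{proof}
Let $\omega=p/r=(1-r)/\eta-\nu/r$. By \eqref{id},
\[ z-\ell=z\eta\omega,\qquad \ell\phi-\So=\tfrac12\nu z^2\eta(1-\omega). \]
So $\mathcal R=\frac12\nu z^2\eta\,[(1-\omega)E+\omega W]$, where $W=\frac12nHz(1-r^2)>0$.

Suppose first that $\omega\le1$. By \eqref{zs}, the inequality $\So\ge\ao_1$ means $(1+\nu)(z^2-z_*^2)\ge z^2-x^2$. Therefore
\[ E\ge(n-2)H(z-z_*)\ge(n-2)H\frac{z^2-z_*^2}{2z}\ge\frac\nu{1+\nu}W . \]
It follows that $(1-\omega)E+\omega W\ge\frac{\nu+\omega}{1+\nu}W$. This is positive, because $\nu+\omega=(1-r)(1/\eta-\nu/r)>0$ by \eqref{reg}.

Suppose next that $\omega>1$. The inequality $\So\le\Theta(\eps)$ means $\So-\Lambda\le H(Z-n\So/Z)$. Inserting $Z=z(1+\eta)$ and $2/n=1-\nu$, we obtain
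\[ E-W\le\frac{nHz}2\,\eta\Big(\frac{r^2+\nu}{1+\eta}+1-\nu\Big)\le\frac{nHz}2\,\eta(1+r)=\frac{\eta W}{1-r}. \]
Since $(\omega-1)\eta<1-r$, we conclude that
\[ (1-\omega)E+\omega W=W-(\omega-1)(E-W)>0 .\qedhere \]
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{em}, $\C_2$ gives equality in \eqref{main}. Define $\eps>0$ by $\inf\So=\frac{n(n-2)}2\eps^2$, and assume that
\[ \ao_1\le\So\le\Theta(\eps). \]
We must show that $M$ is $\C_1$ or $\C_2$. By Lemma \ref{top}, $\inf\phi_n\ge-\eps$.

\medskip\noindent\textbf{Case I: $\inf\phi_n>-\eps$.}
Let $K$ be the closure of the image of the map $(z,x):M\to\mathbb R^2$. It is compact, and Lemma \ref{alg} gives $K\subset\mathcal D$. Every limit of $M$ is mapped into $K$.

Cut off the right side of \eqref{ode} outside a neighborhood of $K$, so that it becomes smooth and compactly supported in $\mathbb R^2$. The graphs of the solutions then foliate the plane and are ordered by their height at $z=0$. Take the lowest graph that meets $K$. This gives a function $X$ and a point $(z_0,x_0)\in K$ such that
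\[ x\ge X(z)\ \text{ on }K,\qquad x_0=X(z_0), \]
and $X$ solves \eqref{ode} near $z_0$. Choose $o_j\in M$ whose images tend to $(z_0,x_0)$, and pass to a limit $(M_\infty,o)$.

\medskip\noindent\emph{Step 1: $x_0=z_0$.}
Suppose that $x_0<z_0$. Then $\sigma(o)>0$, so $z$ and $x$ are smooth near $o$. The function $x-X(z)$ has a minimum at $o$. Hence, at $o$,
\[ \nabla x=p\nabla z,\qquad \nabla\phi=\tfrac12q\nabla z,\qquad \Delta x-p\Delta z\ge X''|\nabla z|^2 . \]
Using \eqref{id} and the identity $\nu(z-\ell)=p(\ell-x)$, we obtain
\begin{equation}\label{up}
\begin{split}
\tfrac12\Delta\So-\ell\Delta\phi&=\tfrac12\big(|\nabla x|^2+\nu|\nabla z|^2\big)-\tfrac12(\ell-x)(\Delta x-p\Delta z)\\
&\le\tfrac12\big[p^2+\nu-(\tau-1)xX''\big]|\nabla z|^2 .
\end{split}
\end{equation}
On the other hand, Lemmas \ref{lap} and \ref{reac} give
\begin{equation}\label{low}
\tfrac12\Delta\So-\ell\Delta\phi\ge|\nabla\Phi|^2-2\tau T+\mathcal R>|\nabla\Phi|^2-2\tau T .
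\end{equation}

Put $D_k=\sum_{j\ge2}\Phi_{jjk}^2$. Differentiating $\tr\Phi=0$ and $\So=d\phi+\sigma^2$ gives
\[ \sum_{j\ge2}\Phi_{jjk}=-\nabla_k\phi,\qquad\sum_{j\ge2}\psi_j\Phi_{jjk}=\sigma\nabla_k\sigma . \]
The vectors $(1,\dots,1)$ and $(\psi_2,\dots,\psi_n)$ are orthogonal, so Bessel's inequality applies. The last identity in \eqref{id} is an identity of quadratic forms in $(\phi,\sigma)$, so it also holds for the derivatives. Thus
\begin{align*}
D_k\ge\frac{(\nabla_k\phi)^2}{n-1}+(\nabla_k\sigma)^2
&=\tfrac12\big[(\nabla_kx)^2+\nu(\nabla_kz)^2\big]-(\nabla_k\phi)^2\\
&=\tfrac14\big[2(p^2+\nu)-q^2\big](\nabla_kz)^2 .
\end{align*}
Now $T\ge D_1+\sum_{k\ge2}(\nabla_k\phi)^2$ and $3-2\tau>0$. By \eqref{split} and Lemma \ref{conv},
\begin{align*}
|\nabla\Phi|^2-2\tau T
&\ge(\nabla_1\phi)^2+(3-2\tau)D_1+\sum_{k\ge2}\big[(3-2\tau)(\nabla_k\phi)^2+D_k\big]\\
&\ge\tfrac12\big[p^2+\nu-(\tau-1)\big(2(p^2+\nu)-q^2\big)\big](\nabla_1z)^2\\
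&\qquad+\tfrac12\big[p^2+\nu-(\tau-1)q^2\big]\sum_{k\ge2}(\nabla_kz)^2\\
&\ge\tfrac12\big[p^2+\nu-(\tau-1)xX''\big]|\nabla z|^2 .
\end{align*}
Together with \eqref{low}, this contradicts \eqref{up}.

\medskip\noindent\emph{Step 2: $M$ is $\C_1$.}
Put $\zeta=Z-z_0$. At $(z_0,z_0)$ the values of $\phi$ and $\So$ are $\phi^0=\frac12(1+\nu)z_0$ and $\So^0=z_0\phi^0$. Since $\So^0\ge\ao_1$, we have $z_0\ge z_*$. By \eqref{ode} and \eqref{X2},
\[ X'(z_0)=-\nu,\qquad X''(z_0)=(1+\nu)/\zeta . \]
Consider points of $K$ tending to $(z_0,z_0)$. They satisfy $X(z)\le x\le z$. This forces $z\ge z_0$, and
\begin{gather*}
2(\phi-\phi^0)\ge\nu(z-z_0)+X(z)-z_0=\Big(\frac{1+\nu}{2\zeta}+o(1)\Big)(z-z_0)^2,\\
2s\le z-X(z)=(1+\nu+o(1))(z-z_0).
\end{gather*}
As $\sigma^2=\frac{2\nu}{1+\nu}s^2$, we get $\sigma^2\le(2\nu\zeta+o(1))(\phi-\phi^0)$. Consequently
\[ 0\le\tfrac12(\So-\So^0)\le(z_0+\nu\zeta+o(1))(\phi-\phi^0). \]
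By \eqref{reg}, we can fix a constant $L$ with $z_0+\nu\zeta<L<\frac32z_0$. Define
\[ u=L(\phi-\phi^0)-\tfrac12(\So-\So^0). \]
There is a neighborhood $U$ of $(z_0,z_0)$ such that $0\le u\le L(\phi-\phi^0)$ on $K\cap U$, with $u=0$ only at $(z_0,z_0)$.

On $M$ and on every limit, $u$ is a smooth function. By \eqref{split}, \eqref{a} and \eqref{b},
\[ \Delta u\le\Big(\frac{2L}x-3\Big)T+H\sigma^2\big(L-(n+1)d+n\sigma\big)-E_0(L\phi-\So). \]
Shrink $U$ so that, on its preimage, the first two terms are nonpositive and $L\phi-\So\ge\frac12(L-z_0)\phi^0$. By \eqref{zs},
\[ E_0\ge(n-2)H(d-z_*)=(n-2)H\Big(\frac n{n-1}(\phi-\phi^0)+z_0-z_*\Big). \]
Hence there is a constant $\theta>0$ such that, on the preimage of $U$,
\begin{equation}\label{sup}
\Delta u\le-\theta(u+z_0-z_*).
\end{equation}

At $o$ the function $u$ has a local minimum equal to zero, so $z_0=z_*$. By the strong maximum principle, the preimage of $(z_*,z_*)$ is open and closed, both in $M_\infty$ and in $M$. Therefore $M_\infty$ has the principal curvatures of $\C_1$, and in particular nonnegative Ricci curvature.

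Suppose that the preimage of $(z_*,z_*)$ in $M$ is empty. For every $R$ and all large $j$, the ball $B_R(o_j)$ is mapped into $U$, so $u>0$ and $\Delta u\le-\theta u$ on it. This contradicts Lemma \ref{liou} with $\kappa=0$. So the preimage is all of $M$, and $M$ is $\C_1$.

\medskip\noindent\textbf{Case II: $\inf\phi_n=-\eps$.}
By Lemma \ref{top}, $\eps=\eps_m$ for some $m$, and some limit $(M_\infty,o)$ of $(M,o_j)$ has the principal curvatures of $\C_m$. Thus
\[ \frac{n(n-m)}m\eps_m^2=\ao_m\ge\inf\So=\frac{n(n-2)}2\eps_m^2\ge\ao_1=n(n-1)\eps_1^2 . \]
The first inequality gives $m\le2$, and the second excludes $m=1$. So $m=2$ and $\inf\So=\ao_2=\Theta(\eps)$, which means $\So\equiv\ao_2$. If $\phi_n=-\eps$ somewhere on $M$, then $M$ is $\C_2$ by Lemma \ref{top}. We suppose that $\phi_n>-\eps$ on $M$ and derive a contradiction.

Let $Q=\frac2{n\eps}(\Phi+\eps\id)$, with eigenvalues $y_1\ge\dots\ge y_n>0$, and let $\kappa_0=n^2H\eps/2$. By \eqref{LPhi} and \eqref{em},
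\[ \tr Q=\tr Q^2=2,\qquad\Delta Q=\kappa_0(Q-Q^2). \]
It follows that $|\nabla Q|^2=\kappa_0\sum_iy_i(1-y_i)^2$. Since $\sum y_i(1-y_i)=0$ and $n\ge3$, the function $u=y_1-1$ is positive.

Fix $R$. On $B_R(o_j)$ the eigenvalues of $Q$ tend uniformly to $(1,1,0,\dots,0)$ as $j\to\infty$. Put $w=\sum_{i\ge3}y_i$, so that $y_2=1-u-w$. The equation $\tr Q^2=2$ becomes
\[ 2w=u^2+(u+w)^2+\sum_{i\ge3}y_i^2 . \]
Hence
\[ w=(1+o(1))u^2,\qquad y_1-y_2\ge2u,\qquad|\nabla Q|^2=(3+o(1))\kappa_0u^2 . \]
In particular $u$ is smooth. From $\sum_iy_iQ_{iik}=0$ we get $Q_{11k}+Q_{22k}=o(u)$. Therefore
\begin{align*}
|\nabla Q|^2&\ge Q_{111}^2+3Q_{112}^2+3Q_{122}^2+Q_{222}^2+6\sum_{k\ge3}Q_{12k}^2\\
&\ge4\sum_kQ_{12k}^2-o(u^2).
\end{align*}
Formula \eqref{Lphi} now gives
\[ \Delta u\le-\kappa_0u+\frac1u\sum_kQ_{12k}^2+O(u^2)\le-\Big(\frac14-o(1)\Big)\kappa_0u . \]

The principal curvatures of $M_\infty$ are $b_2$ and $a=-c/b_2=b_2-n\eps/2<H$. Its Ricci eigenvalues are $(n-3)(c+b_2^2)\ge0$ and $c+a^2=-an\eps/2>-\kappa_0/n$. Lemma \ref{liou} then gives $\frac14\kappa_0\le\frac{n-1}{4n}\kappa_0$, which is false.
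\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $(\sup\So)^2\le\ao_2\inf\So$, and define $\eps$ as in the preceding proof. Then $\inf\So\le\ao_2$, so $\eps\le\eps_2$. For $c\ge0$ the function $\Theta(t)/t$ is nonincreasing. Hence
\[ \Theta(\eps)\ge\frac\eps{\eps_2}\Theta(\eps_2)=\sqrt{\ao_2\inf\So}\ge\sup\So . \]
By Theorem \ref{thm2}, $M$ is $\C_1$ or $\C_2$, and the latter gives equality. The last assertion follows because $\sqrt{\ao_1\ao_2}<\ao_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Remark \ref{rem}]
Let $\gamma=\sqrt{2(n-1)/(n-2)}$. The upper bound in the corollary is $\Theta(\gamma\eps_1)$. The lower bound gives $\eps\ge\gamma\eps_1$, so $\sup\So\le\Theta(\eps)$, and $M$ is $\C_1$ or $\C_2$. Since $\ao_1<\ao_2$, we have $\gamma\eps_1<\eps_2$, and this excludes $\C_2$.

If $c\le0$, then $\Theta(t)/t$ is nondecreasing, so $\Theta(\gamma\eps_1)-\ao_1\ge(\gamma-1)\ao_1$. If $c>0$, then $\Theta(t)-nHt$ is increasing and $\eps_1\ge H/(n-1)$, so
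\[ \Theta(\gamma\eps_1)-\ao_1\ge(\gamma-1)nH\eps_1\ge(\gamma-1)\frac{nH^2}{n-1}. \]
This proves the corollary.

For Remark \ref{rem}(i), a constant $\So\le\ao_2$ has $\eps\le\eps_2$. As $\Theta(t)/t^2$ decreases, $\Theta(\eps)\ge\frac{n(n-2)}2\eps^2=\So$, and Theorem \ref{thm2} applies. For (ii), note that $\Theta(t)+nH^2=nc+nH(b-c/b)$ with $b=H+t$. When $c=1$ and $H\to0$, both $\gamma\eps_1$ and $\eps_2$ tend to $\sqrt{2/(n-2)}$, while $\eps_1$ tends to $1/\sqrt{n-1}$. Both claims in (ii) follow.
\end{proof}

\section{Examples in hyperbolic space}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $b=b_2=H+\sqrt{H^2-1}$. The assumption on $H$ says that $\lambda=2(b^2-1)$ lies in $(0,\frac14)$. Away from a totally geodesic plane, the metric of $\mathbb H^5$ is
\[ d\rho^2+\cosh^2\!\rho\,(dt^2+\cosh^2\!t\,dy^2)+\sinh^2\!\rho\,g_{\mathbb S^2}, \]
and $\C_2=\{\rho=\rho_0\}$, where $\coth\rho_0=b$. Consider the graph $\rho=\rho_0+f(t)$, and define $\vartheta\in(-\frac\pi2,\frac\pi2)$ by $\tan\vartheta=f'/\cosh\rho$. The principal curvatures are $k_1=k_2=\coth\rho\cos\vartheta$ and
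\[ k_3=\tanh\rho\cos\vartheta-\frac{\tanh t\,\sin\vartheta}{\cosh\rho},\qquad
k_4=\tanh\rho\cos\vartheta-\frac{\vartheta'\cos\vartheta}{\cosh\rho}. \]
For small $(f,f')$, the equation $\sum k_i=4H$ is a smooth second order equation of the form
\[ f''+f'\tanh t+\lambda f=O(f^2+f'^2), \]
with an error term that is uniform in $t$. Take the even solution with $f(0)=f_0>0$ small. As long as $f>0$, the function $w=-f'/f$ satisfies $w(0)=0$ and
\[ w'=w^2-w\tanh t+\lambda+O\big(f(1+w^2)\big). \]
While $t\ge0$ and $0\le w\le\frac12\tanh t$, we have $0<f\le f_0$, and the error is $O(f_0)$. Where $w=0$, we get $w'=\lambda+O(f_0)>0$. Where $w=\frac12\tanh t$, we get
\[ w'=\lambda-\tfrac14\tanh^2t+O(f_0)<\tfrac12-\tfrac12\tanh^2t=\big(\tfrac12\tanh t\big)', \]
because $\lambda<\frac14$. So $0\le w\le\frac12\tanh t$ persists. The solution therefore exists on $\mathbb R$ and satisfies $0<f\le f_0$ and $|f'|\le f/2$. Its graph is a properly embedded, hence complete, hypersurface with constant mean curvature $H$.

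Finally, $k_1=b-(b^2-1)f+O(f^2)$, and $k_3,k_4=b^{-1}+O(f)$ with $k_3+k_4=4H-2k_1$. Hence
\[ S-\alpha_2=-4(b-b^{-1})(b^2-1)f+O(f^2). \]
For $f_0$ small enough, this lies in $(-\delta,0)$ everywhere.
\end{proof}

\end{document}
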